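\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Exact Probability of Perfect Projection and the Validity of
Density Evolution on Asymmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codeword-averaged density evolution (DE) predicts the performance of linear
low-density parity-check (LDPC) codes on asymmetric memoryless channels. It
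rests on \emph{perfect projection}: a uniform codeword must restrict to a
uniform solution of the parity checks near an edge. Wang, Kulkarni, and Poor
proved that, for regular ensembles of length $n$ and fixed depth, this property
fails with probability $\cO(n^{-0.1})$. This paper finds the failure
probability up to a factor $1+o(1)$, for regular and irregular ensembles and
for neighborhoods that may grow with $n$ and contain cycles. At fixed depth it
is an explicit constant times $n^{-\lfloor k/2\rfloor}$, where $k$ is the
minimum check node degree. In regular ensembles, perfect projection persists
until the neighborhood has size of order $n^{1-1/k}$, where it is lost
according to a Poisson law. These results hold whenever an explicit polynomial,
known from the rank formula for sparse random matrices, is negative on $(0,1]$.
Under the same condition the message error rate concentrates exponentially
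around the DE prediction. The condition is sharp apart from its boundary case:
if the polynomial takes a positive value, then deep neighborhoods are almost
never perfectly projected, and DE mispredicts the error rate of a typical
transmission in the first iteration.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} design of low-density parity-check (LDPC) codes
\cite{Gallager} has long relied on density evolution (DE) \cite{RU,RSU}, which
tracks the distribution of the decoder messages as the codeword length $n$
grows. On a symmetric channel one may suppose that the all-zero codeword is
sent, and DE is justified by the scarcity of short cycles. On an asymmetric
channel the error rate depends on the codeword. One remedy is to transmit a
random coset of the code, which symmetrizes the channel \cite{KMM,MHU} but
changes the system being analyzed.

Wang, Kulkarni, and Poor \cite{WKP} analyzed the linear code itself by
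averaging over its codewords. Their recursion requires that the checks outside
the supporting tree of a message impose no further constraint on the bits
inside it. They called this property \emph{perfect projection}, and their
central theorem states that, in a regular ensemble, a tree of fixed depth has it
with probability $1-\cO(n^{-0.1})$. The theorem leaves open the true rate, the
largest permissible depth, and the case of irregular ensembles, to which the
recursion is applied in \cite{WKP} for code optimization.

Perfect projection is a statement about sums of parity checks that have low
weight. For regular ensembles such sums can be studied by counting them in
expectation. Miller and Cohen \cite{MC} determined the rank of the parity check
matrix, and Ben-Sasson, Harsha, and Raskhodnikova \cite{BHR} showed, for
suitable regular degrees, that a sum of many checks has linear weight. Recent
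work on regular ensembles treats the localization of low-weight dual checks
\cite{Zhu} and the law of a random codeword on the bits of one check \cite{LK}.
For irregular ensembles, expected counts can be dominated by rare graphs, and
they give only a sufficient condition for the rate to equal the design rate
\cite{MMU}. The true asymptotic rank was conjectured by Lelarge \cite{Lelarge}
and established by Coja-Oghlan \emph{et al.}\ \cite{Rank}. The result closest
to ours is the full rank theorem of \cite{FullRank}. Under the condition called
admissibility below, together with a coprimality assumption, it states that the
rows are linearly independent with probability $1-o(1)$. It concerns sums of
weight zero and gives no rate. To find the probability of perfect projection,
we must also exclude sums of small positive weight, with an error probability
far below the answer.

We first prove that, in every admissible ensemble, all sums involving a
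fraction of the checks bounded away from $0$ and $1$ have linear weight, except
with exponentially small probability. The proof punctures a few random bits,
applies the rank formula of \cite{Rank} to what remains, and then restores the
bits. We deduce that perfect projection fails essentially only because of a
single outside check, which yields the exact asymptotics of its probability. We
also prove a converse, and show that the same criterion decides whether the
error rate concentrates around the DE prediction. Ensembles on the boundary of
the criterion are not covered.

Several ideas are borrowed. The criterion is that of \cite{FullRank}, where a
perturbed rank computation is also used to confine a moment calculation to
balanced codewords. Exposing a random graph in two rounds is the classical
sprinkling method \cite{JLR}, and the comparison with a planted codeword
follows \cite{AC}.

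Section~\ref{sec:form} fixes the notation and states the criterion.
Section~\ref{sec:sums} develops the puncturing argument. The theorems on perfect
projection are stated in Section~\ref{sec:main}, with proofs in the appendices.
Section~\ref{sec:de} treats the validity and failure of DE,
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:concl} closes
with open questions.

\section{Formulations}\label{sec:form}

\subsection{Code Ensembles}
Fix edge degree distributions $\lambda(x)=\sum_d\lambda_dx^{d-1}$ and
$\rho(x)=\sum_d\rho_dx^{d-1}$, with variable degrees in $[2,D]$ and check
degrees in $[3,D]$. Put
\[
k:=\min\{d:\rho_d>0\},\qquad \kappa:=\lfloor k/2\rfloor .
\]
There are $n$ variable nodes, $m$ check nodes, and $M$ sockets on each side, so
$M/D\le n\le M/2$ and $m\le M/3$. The number of variable nodes of degree $d$ is
$M\lambda_d/d+\cO(1)$, and is zero if $\lambda_d=0$; likewise for check nodes.
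A graph $G$ of the ensemble $\mathcal C^n(\lambda,\rho)$ is a uniform matching
of the sockets. As in \cite{WKP}, an entry of the $m\times n$ matrix $\bA$ over
$\mathsf{GF}(2)$ is the parity of the number of edges joining the two nodes.

For a set $Y$ of nodes on one side, $\vol(Y)$ is its number of sockets divided
by $M$. If $Y$ is a set of checks, $\ba_Y$ is the sum of its rows. The number of
rows of a matrix minus its rank is denoted by $\nu(\cdot)$. The code
$\{\bx:\bA\bx=\mathbf 0\}$ thus has $2^{n-m+\nu(\bA)}$ codewords.

The letters $c,C$ denote positive constants independent of $n$, and inequalities
are asserted for large $n$. With $h$ the binary entropy function, we use
\[
\binom Mw\ge\frac{2^{Mh(w/M)}}{M+1},\qquad
\sum_{w\le\epsilon M}\binom Mw\le2^{Mh(\epsilon)}\quad(\epsilon\le1/2).
\]
A \emph{switch} exchanges the check sockets of two edges. It adds to $\bA$ a
matrix of rank at most one, and changes each $\ba_Y$ in at most two positions.
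By \emph{Azuma's inequality} we mean the following standard consequence of it
\cite{RU,Wormald}. Consider a function of independent uniform matchings and
independent random variables, with $\cO(M)$ edges and variables in all. If one
switch, or a change of one variable, alters it by $\cO(1)$, then it deviates
from its mean by more than $\epsilon M$ with probability at most
$2e^{-c\epsilon^2M}$.

\subsection{Supporting Graphs \& Perfect Projection}
Let $r$ be a socket of a variable node $i$, and let $l\ge2$. We identify edges
with their variable sockets. Let $J$ be the set of checks within distance
$2l-3$ of $i$ once the edge $r$ is removed. The \emph{supporting graph}
$\cN_r^{2l}$ consists of $J$, all edges of $G$ at $J$, and the set $V$ of their
variable endpoints. When cycle-free, it is the supporting tree of depth
$2(l-1)$ considered in \cite{WKP}. Unless it is specified, $r$ is uniformly
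random.

For a possible value $H$ of $\cN_r^{2l}$, the event $\cN_r^{2l}=H$ says exactly
that $G$ contains the edges of $H$. Given this event, the other sockets are
matched uniformly. Let $\cR_H$ be the span of the rows in $J$, and let $\xi$ be
the cycle rank of $H$ (edges minus nodes plus one). A socket of $V$ not used by
$H$ is \emph{free}. If $v$ has $f_v$ free sockets, define $F_j$ and $N$ by
\[
\sum_{j\ge0}F_jz^j:=\prod_{v\in V}(1+f_vz),\qquad N:=F_1=\sum_{v\in V}f_v .
\]
Since $f_v\le D$, we have $F_j\sim N^j/j!$ for each fixed $j$ as $N\to\infty$.

\begin{definition}[Perfect Projection, \cite{WKP}]
The supporting graph $H$ is perfectly projected if the restriction to $V$ of a
uniform codeword is uniform over the strings on $V$ that satisfy the checks in
$J$.
\end{definition}

The restriction is always uniform over a subspace of these strings. By duality,
$H$ is perfectly projected if and only if every $\ba_Y$ supported in $V$ belongs
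to $\cR_H$.

\begin{lemma}[Local Codes]\label{lem:local}
(i) If $H$ is a tree, every nonzero word of $\cR_H$ has weight at least three.
(ii) If $H$ is a perfectly projected tree, so is every supporting tree
contained in it. (iii) For any $H$, if all strings satisfying $J$ are constant
on $U\subseteq V$, then $|U|\le2\xi+2$.
\end{lemma}
\begin{IEEEproof}
(i) The edges at a nonempty $Y\subseteq J$ form a forest with a node of degree
at least three. It has at least three leaves, and each is a variable node at
which $\ba_Y$ equals one.

(ii) A string satisfying a subtree extends to the whole tree, one check at a
time.

(iii) Deleting at most $\xi$ checks leaves a forest, whose solution space
projects on $U$ with dimension at most $\xi+1$. Root each component at a
variable node and mark one child of every check. The unmarked bits can be
assigned arbitrarily. Every check has at least two children, so there are two
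disjoint markings, and one of them leaves at least half of $U$ unmarked. Hence
$|U|/2\le\xi+1$.
\end{IEEEproof}

\subsection{Codeword-Averaged Density Evolution}
A uniform codeword $\bx$ is sent over an arbitrary binary-input memoryless
channel and decoded by belief propagation. Let $Z^{(l)}$ be the number of wrong
variable-to-check messages in iteration $l$, with any fixed rule for ties. The
messages of iteration $1$ depend only on the channel output at their own node.

Let $T_l$ be the random tree of depth $2(l-1)$, rooted at a variable node, in
which the degrees are drawn independently from $\lambda$ and $\rho$. A node of
degree $d$ above the last level has $d-1$ children. The remaining sockets of the
root and of the leaves are free. For fixed $l$, the law of $\cN_r^{2l}$ is within
$\cO(1/n)$ of that of $T_l$ in total variation, since only $\cO(1)$ edges are
exposed. Let $p_e^{(l)}$ be the probability that the root message of $T_l$ is
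wrong when a uniform string satisfying its checks is sent. This is the quantity
computed by the recursion of \cite{WKP}.

\subsection{Admissible and Deficient Ensembles}
Define the polynomial
\begin{equation}\label{eq:Psi}
\Psi(\alpha):=\int_0^\alpha\rho(t)\,dt+(1-\alpha)\rho(\alpha)
-\int_{1-\rho(\alpha)}^1\lambda(t)\,dt ,
\end{equation}
which vanishes at $\alpha=0$.

\begin{definition}
The ensemble is \emph{admissible} if $\Psi(\alpha)<0$ for all
$\alpha\in(0,1]$, and \emph{deficient} if $\Psi(\alpha)>0$ for some
$\alpha\in(0,1]$.
\end{definition}

Admissibility is the condition of \cite{FullRank} in edge-degree notation. All
regular $(d_v,d_c)$ ensembles with $2\le d_v<d_c$ are admissible; see
Section~\ref{sec:examples}.

\section{Sums of Parity Checks: A Puncturing Argument}\label{sec:sums}

\subsection{Preliminaries}
The one deep result we import is the following.

\begin{proposition}[Rank Formula, \cite{Rank}]\label{prop:rank}
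Consider uniform socket matchings with $M\to\infty$ and bounded degrees, where
degrees $0$, $1$, and $2$ are allowed. Suppose that the variable and check
degrees satisfy $M^{-1}\sum_vx^{\deg v}\to L(x)$ and
$M^{-1}\sum_cx^{\deg c}\to R(x)$. Then
\[
\frac{\EE\,\nu(\bA)}M\longrightarrow\max_{z\in[0,1]}
\bigl\{R(z)+(1-z)R'(z)+L(1-R'(z))-L(1)\bigr\}.
\]
\end{proposition}

Appendix~\ref{app:rank} gives the original statement and the change of model.
For $\mathcal C^n(\lambda,\rho)$ we have $L(x)=\int_0^x\lambda$ and
$R(x)=\int_0^x\rho$, and the limit is $\max_{[0,1]}\Psi$.

Let $S$ contain each variable node with probability $\eta$, independently of
the others and of $G$. Let $\bA_{-S}$ be $\bA$ with the columns in $S$ deleted,
and let $\partial S$ be the set of check sockets matched into $S$. The next
lemma says that the deletion creates far fewer dependencies than the number of
columns deleted.

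\begin{lemma}[Random Puncturing]\label{lem:punct}
For an admissible ensemble and any $\tau>0$, there exist $\eta\in(0,1)$ and
$c>0$ such that $\PP(\nu(\bA_{-S})>\tau\eta M)\le e^{-cM}$.
\end{lemma}
\begin{IEEEproof}
Given $S$ and $\partial S$, the remaining graph is a uniform matching. By
Chebyshev's inequality it has $(1-\eta+o(1))M$ edges, and its degree profiles
converge in probability to $L(z)$ and $R(\eta+(1-\eta)z)/(1-\eta)$, the check
degrees being binomially thinned. Substituting $\alpha=\eta+(1-\eta)z$ in
Proposition~\ref{prop:rank} gives
\[
\lim_{n\to\infty}\frac{\EE\,\nu(\bA_{-S})}M
=\max_{\alpha\in[\eta,1]}\Bigl\{\Psi(\alpha)
+\eta\int_{1-\rho(\alpha)}^1\lambda(t)\,dt\Bigr\}
\le\max_{\alpha\in[0,1]}\{\Psi(\alpha)+\eta\rho(\alpha)\}.
\]
Choose $\alpha_0\in(0,1)$ with $\rho(\alpha_0)\le\tau/2$, and then
$\eta\in(0,1)$ with $\Psi\le-\eta$ on $[\alpha_0,1]$. The last maximum is then
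at most $\tau\eta/2$. A switch, or a change in the membership of one node in
$S$, alters $\nu(\bA_{-S})$ by at most one. Azuma's inequality finishes the
proof.
\end{IEEEproof}

\subsection{Large Sums Have Linear Weight}

\begin{theorem}[Linear Weight of Large Sums]\label{thm:weight}
For an admissible ensemble and any $\delta\in(0,1/2)$, there exist
$\epsilon,c>0$ with the following property. With probability at least
$1-e^{-cM}$, the weight of $\ba_Y$ exceeds $\epsilon M$ for every set $Y$ of
checks with $\delta\le\vol(Y)\le1-\delta$.
\end{theorem}
\begin{IEEEproof}
Put $\tau=\delta^2/(256D)$, take $\eta$ from Lemma~\ref{lem:punct}, and choose
$\epsilon\in(0,1/2)$ with $h(\epsilon)\le\tau\eta/4$. Call $Y$ a
\emph{candidate} if
\begin{itemize}
\item $\ba_Y$ has at most $\epsilon M$ ones outside $S$, and
\item $|\partial S|\le2\eta M$, and each of $Y$ and its complement owns at least
$\delta\eta M/2$ sockets of $\partial S$.
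\end{itemize}
Let $\mathcal B$ be the event that the conclusion fails. For each
$G\in\mathcal B$ fix an offending set $Y$. Since $S$ is independent of $G$,
Chebyshev's inequality shows that this $Y$ is a candidate with probability
$1-\cO(1/M)$, uniformly in $G$. Hence
\begin{equation}\label{eq:cand}
\tfrac12\PP(\mathcal B)\le
\PP(\text{$\ba_Y$ has weight at most $\epsilon M$ for some candidate $Y$}).
\end{equation}

Now condition on $S$ and on all edges at variable nodes outside $S$. This
determines $\bA_{-S}$, $\partial S$, and the list of candidates. A given word is
the sum of at most $2^{\nu(\bA_{-S})}$ sets of rows of $\bA_{-S}$, so there are
at most $2^{\nu(\bA_{-S})+Mh(\epsilon)}$ candidates. The sockets of $S$ are still
matched uniformly to $\partial S$.

Fix a candidate $Y$ and expose, socket by socket, the edges of
$t=\lfloor\delta\eta M/(4D)\rfloor$ nodes of $S$. There are enough nodes because
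$|S|\ge|\partial S|/D$. Throughout the exposure, at least $\delta\eta M/4$
unmatched sockets of $\partial S$ remain on $Y$, and at least as many remain off
$Y$. The last socket of each node therefore makes the corresponding entry of
$\ba_Y$ equal to one with conditional probability at least $\delta/8$. Thus the
weight of $\ba_Y$ dominates a binomial variable of mean
$t\delta/8=8\tau\eta M-\cO(1)$. As $\epsilon\le\tau\eta$, the Chernoff bound
shows that the weight is at most $\epsilon M$ with probability
$\cO(e^{-\tau\eta M})$. By (\ref{eq:cand}), Lemma~\ref{lem:punct}, and the union
bound,
\[
\tfrac12\PP(\mathcal B)\le e^{-cM}
+\cO\bigl(2^{5\tau\eta M/4}e^{-\tau\eta M}\bigr),
\]
which is exponentially small because $2^{5/4}<e$.
\end{IEEEproof}

\section{Perfect Projection: Fundamental Theorems}\label{sec:main}
An outside check can spoil perfect projection by sending $j\ge1$ edges into $V$
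while its other $2p$ edges cancel in pairs. To first order, the expected number
of such checks is
\begin{equation}\label{eq:mu}
\mu(H):=\sum_{j\ge1,\;p\ge0}\rho_{j+2p}\,\frac{(j+2p-1)!}{2^p\,p!}\,
\frac{F_j\,\lambda'(1)^p}{M^{j+p-1}} .
\end{equation}
The main theorem says that every other cause of failure is negligible.

\begin{theorem}[Exact Probability of Perfect Projection]\label{thm:main}
Consider an admissible ensemble and any sequence $l=l(n)\ge2$. For each $n$, let
$H$ be a possible value of $\cN_r^{2l}$, such that $|V|=o(n)$, $N\ge1$, and
$\xi/N\to0$. Then
\[
\PP\bigl(\text{$\cN_r^{2l}$ is not perfectly projected}\bigm|\cN_r^{2l}=H\bigr)
=(1+o(1))\bigl(1-e^{-\mu(H)}\bigr).
\]
\end{theorem}

\emph{Remark:} The error is relative, so the theorem is informative when
$\mu(H)\to0$. Its hypotheses hold for every supporting tree of size $o(n)$.

\begin{corollary}[Fixed Depth]\label{cor:fixed}
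For an admissible ensemble and fixed $l\ge2$,
\[
\PP\bigl(\text{$\cN_r^{2l}$ is not perfectly projected}\bigr)
=(c_l+o(1))\,M^{-\kappa},
\]
where
\[
c_l=(2\kappa-1)!!\;\lambda'(1)^{\kappa-1}
\bigl(\rho_{2\kappa}\,\EE F_2(T_l)
+\rho_{2\kappa+1}\,\lambda'(1)\,\EE F_1(T_l)\bigr)>0 .
\]
\end{corollary}

\begin{corollary}[Depth Threshold]\label{cor:depth}
Consider the regular ensemble with $2\le d_v<d_c$. Put $g=(d_v-1)(d_c-1)$ and
$N_l=1+(d_v-1)g^{l-1}$. For every sequence $l\ge2$ with $g^l=o(n)$, the
probability that $\cN_r^{2l}$ is not perfectly projected is
$(1+o(1))(1-e^{-\mu(T_l)})$. In particular,
\begin{equation}\label{eq:poisson}
\PP\bigl(\text{$\cN_r^{2l}$ is perfectly projected}\bigr)
=\exp\Bigl(-\frac{N_l^{d_c}}{d_c\,(nd_v)^{d_c-1}}\Bigr)+o(1).
\end{equation}
\end{corollary}

\emph{Remark:} The transition in (\ref{eq:poisson}) occurs at
$l=(1-1/d_c)\log_gn+\cO(1)$. For comparison, the proof in \cite{WKP} works with
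depth $\frac49\log_gn$, and the usual cycle-free estimate reaches depth about
$\frac12\log_gn$.

Admissibility cannot be weakened, except possibly in the boundary case.

\begin{theorem}[Failure of Perfect Projection]\label{thm:converse}
For a deficient ensemble,
\[
\lim_{l\to\infty}\limsup_{n\to\infty}
\PP\bigl(\text{$\cN_r^{2l}$ is perfectly projected}\bigr)=0 .
\]
\end{theorem}

Theorem~\ref{thm:main}, its corollaries, and Theorem~\ref{thm:converse} are
proved in Appendices~\ref{app:main}, \ref{app:cor}, and~\ref{app:converse},
respectively.

\section{Density Evolution: Validity \& Failure}\label{sec:de}
For a string $\bx$ define its \emph{imbalance}
\[
\sigma(\bx):=\frac1M\sum_v\deg(v)\,(-1)^{x_v}.
\]
We shall see that the imbalance of a typical codeword decides whether DE is
accurate.

\subsection{Comparison with a Planted Codeword}
Consider the following experiment. Choose $\bx$ uniformly from $\{0,1\}^n$ and
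label each variable socket by the bit of its node. Independently, choose $\bu$
uniformly among the $2^{M-m}$ labelings of the check sockets that have even
parity at every check. Let $\sigma(\bu)$ be the average of $(-1)^u$ over these
labels. If $\sigma(\bx)\ne\sigma(\bu)$, abort. Otherwise choose $G$ uniformly
among the matchings that join equal labels, and send $\bx$ over the channel. Let
$\QQ(\cdot)$ be the probability that the experiment does not abort and the
stated event occurs. We keep $\PP$ for a uniform codeword of a random code.

\begin{lemma}[Change of Measure]\label{lem:plant}
If $\bx$ is a codeword of $G$ and $\sigma(\bx)=s$, then
\[
\PP(G,\bx)\le(M+1)\,2^{-\nu(\bA)}\,e^{M(s^2/2+s^4/4)}\,\QQ(G,\bx).
\]
\end{lemma}
\begin{IEEEproof}
The pair $(G,\bx)$ determines $\bu$. With $w=M(1-s)/2$,
\[
\PP(G,\bx)=\frac{2^{-(n-m+\nu(\bA))}}{M!},\qquad
\QQ(G,\bx)=\frac{2^{-n}\,2^{-(M-m)}}{w!\,(M-w)!}.
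\]
The ratio is $2^{M-\nu(\bA)}/\binom Mw$. Now use the lower bound on $\binom Mw$
and
\[
\Bigl(1-h\Bigl(\frac{1-s}2\Bigr)\Bigr)\ln2
=\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}\le\frac{s^2}2+\frac{s^4}4 .
\]
\end{IEEEproof}

\subsection{Admissible Ensembles}

\begin{lemma}[Balance of Typical Codewords]\label{lem:balance}
For an admissible ensemble there is $c_0>0$ such that, for all $\gamma>0$,
\[
\PP(|\sigma(\bx)|>\gamma)\le(M+1)^2e^{-\gamma^2M/(4D)}+e^{-c_0M}.
\]
\end{lemma}
\begin{IEEEproof}
Put $s_0=1/(4D)$ and first consider a value $s$ with $|s|\le s_0$. In the
planted experiment, Hoeffding's inequality bounds the probability of
$\sigma(\bx)=s$ by $e^{-s^2M/(2D)}$. At a check of degree $d\ge3$,
\[
\EE\exp\Bigl(s\sum_{j=1}^d(-1)^{u_j}\Bigr)=\cosh^ds+\sinh^ds
\le e^{ds^2/2+|s|^3}.
\]
By Markov's inequality, the probability of $\sigma(\bu)=s$ is at most
$e^{-M(s^2/2-|s|^3/3)}$. Since $\bx$ and $\bu$ are independent,
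Lemma~\ref{lem:plant} gives
\[
\PP(\sigma(\bx)=s)\le(M+1)\,e^{-M(s^2/(2D)-|s|^3/3-s^4/4)}
\le(M+1)\,e^{-s^2M/(4D)} .
\]
There are at most $M+1$ values of $s$, which accounts for the first term.

For the range $|\sigma(\bx)|>s_0$, apply Lemma~\ref{lem:punct} with
$\tau=s_0^2/(16D)$, taking $S$ independent of $(G,\bx)$. Let $\mathcal E$ be the
event that
\[
\vol(S)\le2\eta\quad\text{and}\quad
\Bigl|\sum_{v\in S}\deg(v)(-1)^{x_v}\Bigr|\ge\eta s_0M/2 .
\]
By Chebyshev's inequality over $S$,
$\PP(\mathcal E)\ge\frac12\PP(|\sigma(\bx)|>s_0)$. On the other hand, the words
$\ba_Y$ supported in $S$ form a space of dimension at most $\nu(\bA_{-S})$. Given
$G$ and $S$, the restriction of $\bx$ to $S$ therefore takes each value with
probability at most $2^{\nu(\bA_{-S})-|S|}$. If $\vol(S)\le2\eta$, Hoeffding's
inequality shows that at most a fraction $2e^{-\tau\eta M}$ of all strings on
$S$ satisfy the second condition. Hence
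$\PP(\mathcal E)\le e^{-cM}+2(2/e)^{\tau\eta M}$.
\end{IEEEproof}

\begin{theorem}[Validity of DE]\label{thm:de}
Consider an admissible ensemble and a fixed $l\ge1$. For every binary-input
memoryless channel, $\EE Z^{(l)}/M=p_e^{(l)}+\cO(1/n)$. Moreover, there is
$\beta=\beta(\lambda,\rho,l)>0$ such that, for every $\epsilon\in(0,1)$ and all
sufficiently large $n$,
\[
\PP\Bigl(\Bigl|\frac{Z^{(l)}}M-p_e^{(l)}\Bigr|>\epsilon\Bigr)
\le e^{-\beta\epsilon^2n}.
\]
The probability is over the code, the codeword, and the channel.
\end{theorem}
\begin{IEEEproof}
The first assertion follows from Corollary~\ref{cor:fixed}, since $\kappa\ge1$,
and from the comparison of $\cN_r^{2l}$ with $T_l$. (For $l=1$, use the
supporting tree of the second iteration.)

For the second assertion, all constants below depend only on $\lambda,\rho,l$.
Call $(\bx,\bu)$ $\zeta$-typical if the following holds for each degree $d$ that
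occurs. The fraction of ones among the variable nodes of degree $d$ is within
$\zeta$ of $1/2$, and the fraction of checks of degree $d$ carrying any given
even word is within $\zeta$ of $2^{1-d}$. By Hoeffding's inequality, the planted
pair is atypical with probability at most $Ce^{-c\zeta^2M}$.

Fix a typical pair with $\sigma(\bx)=\sigma(\bu)$, and explore the planted graph
from a uniform socket. Up to errors $\cO(\zeta+1/n)$, the steps have the
following laws. The root has a uniform bit and an independent degree with law
$\lambda$. A variable socket leads to a check whose degree has law $\rho$ and
whose other labels are uniform subject to the parity constraint. A check socket
leads to a variable node with the same label whose degree has law $\lambda$.
These rules generate $T_l$ together with a uniform satisfying string. The
conditional mean of $Z^{(l)}/M$ is therefore within $C_1(\zeta+1/n)$ of
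$p_e^{(l)}$. Take $\zeta=\epsilon/(4C_1)$.

Given the pair, $G$ consists of two independent uniform matchings, one for each
label. A switch within one of them, or a change of one channel output, affects
$\cO(1)$ messages. Azuma's inequality now yields
\[
\QQ\bigl(|Z^{(l)}/M-p_e^{(l)}|>\epsilon\bigr)\le Ce^{-c_1\epsilon^2M}.
\]
The channel acts in the same way under $\PP$ and $\QQ$, so by
Lemma~\ref{lem:plant},
\[
\PP\bigl(|Z^{(l)}/M-p_e^{(l)}|>\epsilon\bigr)
\le\PP(|\sigma(\bx)|>\gamma)+C(M+1)\,e^{(\gamma^2-c_1\epsilon^2)M}.
\]
Choose $\gamma^2=c_1\epsilon^2/2$ and apply Lemma~\ref{lem:balance}.
\end{IEEEproof}

\subsection{Deficient Ensembles}
Let $p_b$ be the probability that the initial message of a bit with value $b$ is
wrong, so that $p_e^{(1)}=(p_0+p_1)/2$. On a nontrivial z-channel, for instance,
$p_0\ne p_1$.

\begin{theorem}[Failure of DE]\label{thm:fail}
For a deficient ensemble put $\psi=\max_{[0,1]}\Psi$ and $\gamma=\sqrt\psi/2$.
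Then $\PP(|\sigma(\bx)|\le\gamma)\le e^{-cM}$. Consequently, on any channel with
$p_0\ne p_1$,
\[
\Bigl|\frac{Z^{(1)}}M-p_e^{(1)}\Bigr|>\frac{\gamma\,|p_0-p_1|}4
\]
except with exponentially small probability.
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{prop:rank} and Azuma's inequality, $\nu(\bA)\ge\psi M/2$
except with exponentially small probability. By Lemma~\ref{lem:plant}, the pairs
with $\nu(\bA)\ge\psi M/2$ and $|\sigma(\bx)|\le\gamma$ have total probability at
most $(M+1)2^{-\psi M/2}e^{\psi M/4}$, which is also exponentially small. Given
$\bx$, the variable $Z^{(1)}$ is a sum of $n$ independent bounded terms, with
mean $M\bigl(p_e^{(1)}+\sigma(\bx)(p_0-p_1)/2\bigr)$. Hoeffding's inequality
gives the last claim.
\end{IEEEproof}

\emph{Remark:} For regular ensembles, a concentration statement like that of
Theorem~\ref{thm:de} appears in \cite{WKP}, where the bound of \cite{RU} for a
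fixed codeword is averaged over codewords. That bound is centered at a mean which
depends on the codeword, and the fluctuation of this mean needs its own
argument, supplied above. Indeed, in a deficient ensemble whose check degrees
are all even, the all-one word is a codeword and $\sigma(\bx)$ is symmetrically
distributed. By Theorem~\ref{thm:fail} and its proof, $Z^{(1)}/M$ then
concentrates around no value when $p_0\ne p_1$.

\section{Examples and Discussion}\label{sec:examples}

\subsection{A Test for Admissibility}

\begin{proposition}\label{prop:test}
If $\lambda'(1)+1<k$, the ensemble is admissible.
\end{proposition}
\begin{IEEEproof}
Let $\ell=\lambda'(1)$ and $u=\rho(\alpha)$. On $[0,1]$ we have
$\rho(t)\le t^{k-1}$, and $\lambda(t)\ge t^\ell$ by Jensen's inequality. Hence
\begin{equation}\label{eq:Psiu}
\Psi(\alpha)=\int_0^u\bigl(1-\rho^{-1}(s)-\lambda(1-s)\bigr)ds
\le I(u):=\int_0^u\bigl(1-s^{1/(k-1)}-(1-s)^\ell\bigr)ds .
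\end{equation}
At $s=t^{k-1}$ the last integrand has the sign of
$\phi(t)=\ln(1-t)-\ell\ln(1-t^{k-1})$. Here $\phi(0)=0$, and
\[
(1-t)\phi'(t)=-1+\frac{\ell(k-1)t^{k-2}}{1+t+\dots+t^{k-2}}
\]
increases from $-1$. So $\phi$ is negative at first and changes sign at most
once. Since $I(0)=0$ and $I(1)=1/k-1/(\ell+1)<0$, we get $I<0$ on $(0,1]$.
\end{IEEEproof}

\subsection{Particular Ensembles}
\begin{itemize}
\item \emph{Example 1 (regular codes):} Proposition~\ref{prop:test} applies
whenever $2\le d_v<d_c$. By Corollary~\ref{cor:fixed}, the failure probability
at fixed depth is asymptotic to $\frac{40}9\,100^{\,l-1}n^{-3}$ for $(3,6)$
codes, and to $(1+2^{l-1})/(2n)$ for $(2,3)$ codes. In \cite{WKP}, an imperfect
projection is illustrated by a $(2,3)$ code in which a check with a double edge
forces a bit to zero. That configuration turns out to be the dominant one.

\item \emph{Example 2 (the irregular codes simulated in \cite{WKP}):} Code 12A
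has $\lambda'(1)<5.68$ and $k=7$, and code 12C has $\lambda'(1)<3.01$ and $k=5$,
so both pass the test. Code 12B has $k=6$, $\lambda'(1)<5.54$, and
$\lambda(x)\ge0.236x+0.309x^2$. By the identity in (\ref{eq:Psiu}), it suffices
to show $\lambda(1-t^5)>1-t$ on $(0,1)$. For $t\le0.65$ this follows from
$\lambda(1-t^5)\ge1-5.54t^5$. For larger $t$ we need
\[
(1+t+\dots+t^4)\bigl(0.236+0.309(1-t^5)\bigr)>1 .
\]
Bounding each monotone factor at an endpoint of $[0.65,0.85]$, $[0.85,0.95]$,
and $[0.95,1]$ gives the lower bounds $1.03$, $1.13$, and $1.06$. Thus
Theorem~\ref{thm:de} justifies the use of DE for all three ensembles.

\item \emph{Example 3 (deficient codes):} The ensemble
$\lambda(x)=\frac23x+\frac13x^{15}$, $\rho(x)=x^2$ has design rate $1/17$ and
$\Psi(1/2)=(3/4)^{16}/48>0$. More generally, start from any $(\lambda,\rho)$ and
replace $\lambda(x)$ by $(1-q)\lambda(x)+qx^{d-1}$, where $q\in(0,1)$. Then
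(\ref{eq:Psi}) gives $\Psi(q)\ge\int_0^q\rho-q/d$, which is positive for large
$d$. So an arbitrarily small fraction of edges at nodes of very high degree makes
any ensemble deficient. The criterion should therefore be checked when degree
distributions are optimized for an asymmetric channel.
\end{itemize}

\section{Conclusions}\label{sec:concl}
We have determined the first-order asymptotics of the probability that perfect
projection fails in every admissible ensemble, and the depth at which the
property is lost in regular ensembles. Apart from the boundary case, the sign of
$\Psi$ decides both whether perfect projection holds at all fixed depths and
whether codeword-averaged DE describes a typical transmission on every channel.
Two questions remain. One is the boundary case, in which $\Psi\le0$ but $\Psi$
vanishes somewhere in $(0,1]$. The other is to find the recursion that replaces
DE for deficient ensembles.

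\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
All probabilities in this appendix are conditional on $\cN_r^{2l}=H$, and we
assume throughout that $|V|=o(n)$. Then $H$ has $o(M)$ edges.

Call a set $Y$ of checks \emph{violating} if it is disjoint from $J$ and $\ba_Y$
is supported in $V$ but is not in $\cR_H$. Perfect projection fails exactly when
a violating set exists, because the rows in $J$ may be dropped from any sum. A
violating set sends at least one edge to a free socket, so none exists if $N=0$.
Put
\[
\omega(H):=NM^{-\kappa}+N^kM^{1-k}.
\]

\subsection{Violations by Several Checks}

\begin{lemma}\label{lem:several}
If $N\ge1$ and $N^k=\cO(M^{k-1})$, then the probability that a violating set
exists, but no single check is violating, is $o(\omega(H))$.
\end{lemma}
\begin{IEEEproof}
Let $\delta>0$ be a sufficiently small constant depending only on
$(\lambda,\rho)$. We first reduce to sets of volume below $\delta$. Insert the
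edges of $H$ into an unconditioned graph one at a time, each by at most one
switch. The result has the conditional law, and every $\ba_Y$ has changed in
$o(M)$ positions. By Theorem~\ref{thm:weight}, outside an event of probability
$e^{-cM}=o(\omega(H))$, every violating $Y$ has $\vol(Y)<\delta$ or
$\vol(Y)>1-\delta$.

Suppose that $\vol(Y)>1-\delta$. Then $\ba_Y$ differs from the sum of all rows in
at most $\delta M$ positions, and that sum is the indicator of the variable
nodes of odd degree. If an odd degree occurs, this contradicts $|V|=o(n)$ for
small $\delta$. Otherwise the sum of all rows is zero. The set $Y'$ of checks
outside $J\cup Y$ then has $\ba_{Y'}=\ba_Y+\ba_J$, so it is violating and has
volume below $\delta$.

It remains to bound the expected number $\Sigma_w$ of inclusion-minimal
violating sets with $w\ge2$ checks and volume below $\delta$. Every check of such
a set has an edge ending outside $V$, since otherwise either that check or the
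rest of the set would be violating. Suppose the set has $K$ sockets, of which $j$
lead into $V$ and $q=K-j$ do not. Then
\begin{equation}\label{eq:constraints}
j\ge1,\qquad q\ge w,\qquad kw\le j+q\le Dw,
\end{equation}
and the $q$ outside edges can be paired so that each pair ends at one variable
node.

Put $a=N/M$ and $b=\sqrt{w/M}$, both at most one. While the $K$ edges are
exposed, at least $M/2$ variable sockets stay unmatched. There are at most
$K^{q/2}$ pairings, so for a given set and a given $j$ the probability is at most
\[
\binom Kj(2a)^j\,K^{q/2}\Bigl(\frac{2D}M\Bigr)^{q/2}\le C^wa^jb^q .
\]
The number of sets is $\binom mw\le e^wb^{-2w}$. By (\ref{eq:constraints}),
$a^jb^q\le ab^{kw-1}$ if $a\le b$, and $a^jb^q\le a^{(k-1)w}b^w$ if $a>b$. Since
$1/b\le\sqrt M$, we obtain, with $C$ depending only on $D$,
\begin{equation}\label{eq:Sw}
\Sigma_w\le a\,C^w\Bigl(\frac wM\Bigr)^{((k-2)w-1)/2}
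+\bigl(Ca^{k-1}\sqrt M\bigr)^w .
\end{equation}

We sum over $2\le w\le\delta M$. For the first term of (\ref{eq:Sw}), the ratio
of consecutive values is at most $C(e(w+1)/M)^{(k-2)/2}$, which is at most $1/2$
for small $\delta$. Its sum is thus $\cO(NM^{3/2-k})$. This is
$\cO(M^{-1/2}\omega(H))$ because $k-\kappa\ge2$. For the second term,
$a=\cO(M^{-1/k})$ and $k\ge3$ imply $a^{k-1}\sqrt M\to0$. Its sum is thus
$\cO(a^{2k-2}M)=\cO(a^{k-2}\omega(H))$. Both sums are $o(\omega(H))$.
\end{IEEEproof}

\subsection{Violations by One Check}
For $j\ge1$ and $p\ge0$, a \emph{pattern} of type $(j,p)$ consists of
\begin{itemize}
\item a check outside $J$ of degree $d=j+2p$;
\item a partition of its sockets into $j$ singletons and $p$ pairs;
\item an assignment of the singletons to free sockets on $j$ distinct nodes of
$V$;
\item an assignment of each pair to two distinct sockets of one variable node.
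\end{itemize}
It is \emph{realized} if $G$ contains the assigned edges, and its \emph{mass} is
$M^{-d}$. The probability of realization is either zero or $1+o(1)$ times the
mass. There are $(1+o(1))M\lambda'(1)$ ordered pairs of distinct sockets sharing
a variable node. The total mass of type $(j,p)$ is therefore
\[
(1+o(1))\,\frac{M\rho_d}d\cdot\frac{d!}{j!\,2^p\,p!}\cdot j!\,F_j\cdot
\bigl(M\lambda'(1)\bigr)^p\cdot M^{-d},
\]
which is $1+o(1)$ times the corresponding term of (\ref{eq:mu}).

A violating check realizes a pattern: take one edge to each neighbor of odd
multiplicity as a singleton, and pair the rest. With Lemma~\ref{lem:several},
this shows that whenever $N^k=\cO(M^{k-1})$, and with no assumption on $\xi$,
\begin{equation}\label{eq:upper}
\PP(\text{$H$ is not perfectly projected})\le(1+o(1))\mu(H)+o(\omega(H)).
\end{equation}

Now assume all hypotheses of the theorem. By passing to subsequences, we may
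suppose that $\mu=\mu(H)$ has a limit in $[0,\infty]$, and that $N$ either tends
to infinity or is bounded. In the bounded case $\xi=0$ for large $n$, so $H$ is a
tree, and $\mu\to0$. In both cases at least two nodes have free sockets (in a
tree, the root and the leaves do), so
$F_2=\frac12\sum_vf_v(N-f_v)\ge N/2$. The term $(1,\kappa)$ of (\ref{eq:mu}) for
odd $k$, or the term $(2,\kappa-1)$ for even $k$, is thus at least
$cNM^{-\kappa}$. If $N\to\infty$, the term $(k,0)$ is at least $cN^kM^{1-k}$. If
$N$ is bounded, then $N^kM^{1-k}=\cO(M^{-\kappa})$. Hence
\begin{equation}\label{eq:lower}
\mu(H)\ge c\,\omega(H).
\end{equation}

Call a pattern \emph{clean} if its pairs go to distinct nodes outside $V$, and
the indicator of its $j$ singleton nodes is not in $\cR_H$. A check realizes at
most one clean pattern, and if it does so it is violating. We claim that the
unclean patterns have total mass $o(\mu)$.

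Within each type, the condition on the pairs excludes a fraction $\cO(|V|/n)$.
For the condition on the singletons, suppose first that $N\to\infty$, and fix the
first $j-1$ singleton nodes. Let $U$ be the set of choices of the last node for
which the indicator lies in $\cR_H$. The indicator of any two nodes of $U$ then
lies in $\cR_H$, so every string satisfying $J$ is constant on $U$. By
Lemma~\ref{lem:local}(iii), the excluded fraction is $\cO((\xi+1)/N)=o(1)$. If
instead $N$ is bounded, Lemma~\ref{lem:local}(i) shows that nothing is excluded
for $j\le2$. For $j\ge3$ we have $2(j+p-1)=d+j-2>2\kappa$, so these types have
total mass $o(M^{-\kappa})=o(\mu)$. The claim follows.

Let $W$ be the number of realized clean patterns, and let
$(W)_t=W(W-1)\cdots(W-t+1)$. Clean patterns use only unmatched sockets. For fixed
$t$, a $t$-tuple of distinct clean patterns is realized with probability
$1+o(1)$ times the product of the masses if no two of them share a check or a
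variable socket, and with probability zero otherwise. If $N\to\infty$, the
tuples with a shared check or socket form a fraction $\cO(1/N)$ of each
combination of types. Consequently
\[
\EE W\sim\mu,\qquad \EE(W)_t\le(1+o(1))\mu^t,\qquad
\text{and}\quad\EE(W)_t\sim\mu^t\ \text{ if }N\to\infty .
\]

If $\mu\to\infty$, Chebyshev's inequality gives $\PP(W>0)\to1$, and the theorem
follows. If $\mu$ has a finite positive limit, the method of factorial moments
\cite{JLR} shows that $W$ is asymptotically Poisson. If $\mu\to0$, we use
$\EE W-\frac12\EE(W)_2\le\PP(W>0)\le\EE W$. In the last two cases
$\PP(W>0)\sim1-e^{-\mu}$, and Lemma~\ref{lem:several} applies by
(\ref{eq:lower}). A failure of perfect projection with $W=0$ requires either a
realized unclean pattern or the event of that lemma. Both have probability
$o(\mu)$, which completes the proof.\hfill\IEEEQED

\section{Proofs of Corollaries~\ref{cor:fixed} and~\ref{cor:depth}}
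\label{app:cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $l$ there are finitely many shapes of $H$. Every nonzero term of
(\ref{eq:mu}) has $j+2p\ge k$ and hence $j+p-1\ge\kappa$. Equality is possible
only for $(j,p)=(1,\kappa)$ and $(2,\kappa-1)$, and in both cases
$(j+2p-1)!/(2^pp!)=(2\kappa-1)!!$. Shapes with a cycle have total probability
$\cO(1/n)$, so by (\ref{eq:upper}) they contribute $\cO(M^{-\kappa-1})$.
Averaging Theorem~\ref{thm:main} over the trees gives the stated formula, and
$c_l>0$ by (\ref{eq:lower}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:depth}]
The ensemble is admissible by Proposition~\ref{prop:test}, and $T_l$ is a
deterministic tree with $N_l$ free sockets. Bounded $l$ is covered by the
preceding proof, so we may assume $l\to\infty$.

Expose $\cN_r^{2l}$ breadth first in $l-1$ rounds, each adding a layer of checks
and a layer of variable nodes. Call an edge a collision if it ends at a node
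already found. The number of collisions is $\xi$. Round $t$ exposes $\cO(g^t)$
edges, each of which is a collision with conditional probability $\cO(g^t/n)$. A
collision in round $t$ removes from $T_l$ the branches behind its two sockets,
which hold $\cO(g^{l-t})$ free sockets. Summing over $t$ gives
\[
N\le N_l,\qquad \EE\,\xi+\EE(N_l-N)=\cO(g^{2l}/n)=o(N_l).
\]
Thus, with probability $1-o(1)$, the graph $H$ has $N\sim N_l$ and $\xi=o(N)$.
For these graphs $\mu(H)\sim\mu(T_l)$. Theorem~\ref{thm:main} applies to them
uniformly, because it holds for every sequence of them.

If $\mu(T_l)$ is bounded away from zero, the other graphs are negligible. If
$\mu(T_l)\to0$, note that every $H$ satisfies $\mu(H)=\cO(\mu(T_l))$, since
$F_j\le N_l^j/j!$, and $\omega(H)\le\omega(T_l)=\cO(\mu(T_l))$ by
(\ref{eq:lower}). By (\ref{eq:upper}) the other graphs contribute $o(\mu(T_l))$.
This proves the first assertion.

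The term $p=0$ of $\mu(T_l)$ is asymptotic to $N_l^{d_c}/(d_cM^{d_c-1})$, and the
term with $p$ pairs is $\cO((M/N_l^2)^p)$ times this. If $N_l^2/M\to\infty$, the
term $p=0$ dominates. If $N_l^2=\cO(M)$, all terms are $\cO(M^{1-d_c/2})=o(1)$.
In either case (\ref{eq:poisson}) follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
Let $\cG_l$ be the set of edges $r$ for which $\cN_r^{2l}$ is a perfectly
projected tree. For fixed $l$, the probability in the theorem is
$\EE|\cG_l|/M+\cO(1/n)$. By Lemma~\ref{lem:local}(ii),
$\cG_{l+1}\subseteq\cG_l$. We first show that $\cG_l$ misses a positive fraction
of the edges, and then use expansion to show that it misses almost all of them.

Let $\gamma$ be as in Theorem~\ref{thm:fail}. By that theorem, with probability
$1-o(1)$ the graph satisfies $\EE\{|\sigma(\bx)|\mid G\}\ge3\gamma/4$. Fix such a
graph. Consider the random step that moves from an edge to a uniformly chosen
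different edge at the same variable node, and from there to a uniformly chosen
different edge at the same check. It preserves the uniform law on edges. Let
$\sigma_r(\bx)$ be the mean of $(-1)^{x_v}$, where $v$ is the variable node of
the edge reached from $r$ in $l-1$ steps. Then
$\sigma(\bx)=M^{-1}\sum_r\sigma_r(\bx)$.

For $r\in\cG_l$, the node $v$ is a leaf of the tree, and each leaf has
probability at most $2^{1-l}$. The leaf bits are uniform and pairwise
independent by Lemma~\ref{lem:local}(i), so
$\EE\{\sigma_r(\bx)^2\mid G\}\le2^{1-l}$. It follows that
\[
3\gamma/4\le1-|\cG_l|/M+2^{(1-l)/2}.
\]
Hence there is a constant $l_0\ge2$ such that $|\cG_l|\le(1-\gamma/2)M$ for all
$l\ge l_0$.

Fix $\epsilon\in(0,\gamma/2)$ and a large integer $\Delta$, and suppose that
$|\cG_{l_0+\Delta}|\ge\epsilon M$. For some $l\in[l_0,l_0+\Delta)$ we have
$|\cG_l\setminus\cG_{l+1}|\le M/\Delta$. Put $B=\cG_{l+1}$. Let $B'$ be the set
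of edges sharing a variable node with a different edge of $B$, and let $B''$ be
the set of edges sharing a check with a different edge of $B'$.
Lemma~\ref{lem:local}(ii) gives $B''\subseteq\cG_l$.

Say that an edge set \emph{splits} a node if it contains some but not all of its
edges. At a single node, each of the two operations above sends the empty set to
itself, a singleton to its complement, and any larger set to the full set.
Variable degrees are at least two and check degrees at least three, so
\[
|B|\le|B'|,\qquad
|B'|+\#\{\text{checks split by }B'\}\le|B''|\le|B|+M/\Delta .
\]
Thus $B'$ splits at most $M/\Delta$ checks. Both $B'$ and $B''$ therefore differ
in $\cO(M/\Delta)$ edges from the edge set of one set $Y$ of checks. Moreover,
$B$ and $B''$ differ in at most $2M/\Delta$ edges, since each omits at most
$M/\Delta$ edges of $\cG_l$. Every variable node split by $B$ carries an edge of
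$B'\setminus B$, so there are $\cO(M/\Delta)$ such nodes. We conclude that there
are a set $U$ of variable nodes and a set $Y$ of checks whose edge sets differ
in at most $CM/\Delta$ edges, where $C$ depends only on $D$. For large $\Delta$,
we also have $s:=\vol(U)\in[\epsilon/2,1-\epsilon/2]$.

Such a pair is unlikely to exist. Suppose $U$ contains a fraction $s_d$ of the
$n_d$ variable nodes of degree $d$. By concavity,
\[
\sum_dn_dh(s_d)\le\tfrac12\sum_dd\,n_dh(s_d)\le\tfrac12Mh(s).
\]
So there are at most $M^{\cO(1)}2^{Mh(s)/2}$ sets $U$ of volume $s$. Likewise
there are at most $M^{\cO(1)}2^{Mh(s')/3}$ sets $Y$ of volume $s'$, and here
$|s'-s|\le C/\Delta$. The sockets of $U$ are matched to a uniform set of $sM$
check sockets, so a given pair has the stated property with probability at most
$2^{Mh(C/\Delta)}/\binom M{sM}$. The expected number of pairs is at most
\[
M^{\cO(1)}\max_{s,s'}2^{M(h(s')/3-h(s)/2+h(C/\Delta))}.
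\]
Since $h(s)\ge h(\epsilon/2)>0$ and $h$ is uniformly continuous, this tends to
zero once $\Delta$ is large enough. Hence $|\cG_l|<\epsilon M$ for all
$l\ge l_0+\Delta$, with probability $1-o(1)$. As $\epsilon$ was arbitrary, the
theorem follows.\hfill\IEEEQED

\section{Derivation of Proposition~\ref{prop:rank}}\label{app:rank}
For bounded degrees over $\mathsf{GF}(2)$, Theorem~1.1 of \cite{Rank} reads as
follows. Take two laws on the nonnegative integers, with generating functions
$\mathsf D,\mathsf K$ and positive means $\bar d,\bar k$. Draw $n$ variable
degrees from the first and a Poisson$(\bar dn/\bar k)$ number of check degrees
from the second, all independently, and condition on equal sums. Here $n$ runs
through the multiples of the greatest common divisor of the possible check
degrees. Choose a simple bipartite graph with these degrees uniformly. Then the
rank of its matrix, divided by $n$, converges in probability to
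\[
1-\max_{z\in[0,1]}\Bigl\{\mathsf D\bigl(1-\mathsf K'(z)/\bar k\bigr)
-\frac{\bar d}{\bar k}\bigl(1-\mathsf K(z)-(1-z)\mathsf K'(z)\bigr)\Bigr\}.
\]
With $L=\mathsf D/\bar d$ and $R=\mathsf K/\bar k$, this says that $\nu/M$
converges in probability to the limit in Proposition~\ref{prop:rank}. The
empirical degree profiles in this model converge in probability to $L$ and $R$,
because the conditioning event has probability at least of order $n^{-1/2}$
\cite{Rank}.

Two observations transfer the result to socket matchings. First, for bounded
degrees a uniform matching gives a simple graph with probability bounded away
from zero \cite{Janson}, and conditionally on this the graph is uniform. By
Azuma's inequality, $\nu/M$ for the simple graph is therefore within $o(1)$, in
probability, of $\EE\,\nu/M$ for the matching with the same degrees.

Second, if two bounded degree sequences differ at $o(M)$ nodes, their values of
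$\EE\,\nu$ differ by $o(M)$. Indeed, delete one socket on each side of a uniform
matching and, unless they were matched to each other, join their partners. The
result is again uniform, and the rank changes by $\cO(1)$. After $o(M)$ such
steps, both sequences reduce to a common one, up to $o(M)$ isolated nodes.
Comparing the given degree sequence with a typical sequence of the model above
proves the proposition.\hfill\IEEEQED

\end{document}
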